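\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{A short proof of perimeter growth for vortex patches in a bulk}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{2D Euler, vortex patch, perimeter, winding number, twisting}
\subjclass[2020]{76B47, 35Q35}

\begin{abstract}
Choi and Jeong showed that an almost square vortex patch in $\T^2$ with a thin cut, and an almost round patch in $\R^2$ with a thin handle, have linearly growing perimeter over a long time interval. We derive both theorems from one soft argument. Since the steady stream function is almost conserved, it suffices to compare the perturbed and steady flows over time intervals of fixed length, and compactness does this. On the torus, the argument also removes the requirement that the patch boundary pass doubly exponentially close to a corner of the square.
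\end{abstract}

\maketitle

\section{Introduction}

The vorticity $\omega$ of an ideal fluid on $\R^2$ or $\T^2=(\R/2\pi\Z)^2$ obeys
\begin{equation}\label{euler}
\partial_t\omega+u\cdot\nabla\omega=0,\qquad u=\nabla^\perp\Delta^{-1}\omega=K*\omega,
\end{equation}
where $\nabla^\perp=(-\partial_2,\partial_1)$. In the plane $K(x)=x^\perp/(2\pi|x|^2)$, and on either domain $|K(x)|\le C/|x|$, with $|x|$ the distance to the origin. We use Yudovich's theorem in the following form (\cite{Y}; see also \cite{MB,MP}). Bounded initial vorticity, compactly supported on $\R^2$ or of mean zero on $\T^2$, gives a unique global solution. Its velocity is bounded, continuous, and log-Lipschitz in space, so particle trajectories are unique. The flow maps $\Phi(t,\cdot)$ are area preserving homeomorphisms, continuous in $t$, and they transport $\omega$. In particular, a \emph{vortex patch} $\mathbf 1_{\Omega_0}$ evolves into $\mathbf 1_{\Omega_t}$ with $\Omega_t=\Phi(t,\Omega_0)$.

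A smooth patch boundary stays smooth (\cite{Ch,BeCo}), but it may become very long. Stretching by differential rotation was exploited by Nadirashvili \cite{Nad} in an annulus, and by Elgindi and Jeong \cite{EJ} for patches with corners. Choi and Jeong \cite{CJ} treated smooth patches in domains without boundary. They proved linear growth of the perimeter, up to an arbitrarily large finite time, near the Bahouri--Chemin solution \cite{BC} and near the circular patch; see \cite{CJK} for Kelvin waves. Growth for all time has since been obtained in $\R^2$, by Drivas, Elgindi and Jeong \cite{DEJ} for a patch with several components and by Brownfield \cite{Br} for a simply connected one. Those results concern specially designed patches and do not contain the theorems of \cite{CJ}. The purpose of this note is to give a simpler proof of the latter.

\subsection{Main result}

Let $Q=(0,\pi)^2$, $x_o=(0,0)$ and $x_c=(\frac\pi2,\frac\pi2)$. We write $B(x,r)$ for an open disc, $D=B(x_o,1)$, and $|E|$ for the area of $E$. On $\T^2$ the vorticity is taken odd in each variable and is specified on $Q$ only. Then $\Delta^{-1}\omega$ vanishes on $\partial Q$, and the flow preserves $\overline Q$.

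For a continuous path $\gamma$ avoiding a point $p$, the \emph{winding number} $N_p[\gamma]\in\R$ is the total change of a continuous argument of $\gamma-p$, divided by $2\pi$. Projection onto the circle $\partial B(p,r)$ gives
\begin{equation}\label{lengthwind}
\length(\gamma)\ge2\pi r\,|N_p[\gamma]|\qquad\text{if $\gamma$ avoids $B(p,r)$.}
\end{equation}
An \emph{arc} is an injective continuous path defined on $[0,1]$.

\begin{theorem}[The torus case]\label{torus}
Given $0<\delta<\pi/2$, there are $\rho,c_0,c_1,\eps_0>0$ with the following property. Let $0<\eps\le\eps_0$, and let $\Omega_0$ be a smooth open set with closure in $Q$ such that
\begin{itemize}
\item $|Q\setminus\Omega_0|\le\eps^2$;
\item $\partial\Omega_0\setminus B(x_c,\delta)$ contains an arc $\gamma$ with $\dist(\gamma(0),\partial Q)\le\rho$, $|\gamma(1)-x_c|=\delta$ and $|N_{x_c}[\gamma]|\le1$.
\end{itemize}
Then $\length(\partial\Omega_t)\ge c_0t$ for $0\le t\le c_1/\eps$.
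\end{theorem}

\begin{theorem}[The whole space case]\label{plane}
There are $c_0,c_1>0$ with the following property. Let $0<\eps\le1$, and let $\Omega_0\subset\R^2$ be a smooth open set such that
\begin{itemize}
\item $\Omega_0\subset B(x_o,3)$ and $|\Omega_0\triangle D|\le c_1\eps^4$;
\item $\partial\Omega_0\setminus D$ contains an arc $\gamma$ with $|\gamma(0)|=2$, $|\gamma(1)|=1$ and $|N_{x_o}[\gamma]|\le1$.
\end{itemize}
Then $\length(\partial\Omega_t)\ge c_0t$ for $0\le t\le1/\eps$.
\end{theorem}

\begin{remark}
Theorem \ref{plane} is \cite[Theorem 1.2]{CJ}. Theorem \ref{torus} contains \cite[Theorem 1.1]{CJ}, where $\delta$ is a small constant and the arc has to start within distance
\[
\widetilde\eps=(c_2\delta)^{\exp(1/(c_3\eps))}
\]
of the corner $x_o$. Indeed, $\widetilde\eps\le c_2\delta\le\rho$ when $c_2$ is small. For every $\eps$, a rounded square with a thin straight cut and a disc with a thin straight handle give examples with initial perimeter at most $20$.
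\end{remark}

\begin{remark}\label{reading}
The statements in \cite{CJ} speak of a continuous curve with $|N|\le1$ that ``intersects'' two balls or two circles. The proofs there take this to mean an arc which joins them and stays outside the inner ball, and we have written that meaning into the hypotheses. Read literally, the looser wording would make both statements false; see Remark \ref{unwind}.
\end{remark}

As in \cite{CJ}, we bound the length by a winding number. If $\gamma_t=\Phi(t,\gamma)$ avoids $p$ for $0\le t\le\tau$, then $\Phi(t,\gamma(s))-p$ has a continuous argument on the rectangle $[0,\tau]\times[0,1]$. Hence
\begin{equation}\label{identity}
N_p[\gamma_t]-N_p[\gamma]=N_p\big[z_1|_{[0,t]}\big]-N_p\big[z_0|_{[0,t]}\big],\qquad z_i(t):=\Phi(t,\gamma(i)).
\end{equation}
We also take from \cite{CJ} the almost conservation of the steady stream function, and the use of the elementary bound
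\begin{equation}\label{velocity}
\|K*f\|_{L^\infty}\le C\sup_x\int_E\frac{dy}{|x-y|}\le C|E|^{1/2}\qquad\text{if }|f|\le\mathbf 1_E.
\end{equation}
(For given $|E|$, the integral is largest when $E$ is a disc centred at $x$.)

The difference lies in the treatment of the right side of \eqref{identity}. In \cite{CJ} it is estimated at each instant, separately in the two domains. On the torus this takes a Taylor expansion at $x_c$, a case analysis to trap particles between circles, and the H\"older estimate for the flow map, which pins $z_0$ near the corner and is the source of $\widetilde\eps$. We use none of these. We only need a time $T$ in which the \emph{steady} flow makes at least a full turn on the inner streamlines and at most a quarter turn on the outer one. By compactness, the perturbed arc then gains half a turn in each interval of length $T$.

Restarting a comparison on intervals of fixed length is a familiar device of averaging theory, and streamlines with different periods are also the basic assumption of \cite{DEJ}. Theorem \ref{torus} is proved in Section \ref{sec:torus}, and Section \ref{sec:plane} applies the same proposition to obtain Theorem \ref{plane}.

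\section{The torus case}\label{sec:torus}

\subsection{The Bahouri--Chemin stationary solution}

Let $\psi=\Delta^{-1}(\sgn x_1\sgn x_2)$ on $\T^2$, viewed as a periodic $C^1$ function on $\R^2$, and let $U=\nabla^\perp\psi$. Then $\Delta\psi=1$ in $Q$ and $\psi=0$ on $\partial Q$. By the maximum principle, $\psi<0$ in $Q$, and $\psi|_Q$ has the symmetries of the square.

\begin{lemma}\label{steady}
Let $0<\delta<\pi/2$, and let $[a,a']$ be the range of $\psi$ on $\partial B(x_c,\delta)$.
\begin{enumerate}
\item[(i)] We have $\psi(x_c)<a\le a'<0$, and $\psi\ge a$ on $\overline Q\setminus B(x_c,\delta)$.
\item[(ii)] There is $T>0$ such that every solution $z:[0,T]\to\overline Q$ of $\dot z=U(z)$ has $N_{x_c}[z]\ge1$ if $a\le\psi(z)\le a'$, and $N_{x_c}[z]\le\frac14$ if $\psi(z)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $\partial_1\psi$ is harmonic in the half square $(\frac\pi2,\pi)\times(0,\pi)$ and continuous on its closure. It vanishes on the top, bottom and left sides, is nonnegative on the right side, and is not identically zero. So it is positive inside, and by symmetry
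\begin{equation}\label{sign}
(x-x_c)\cdot\nabla\psi(x)>0\qquad\text{in }Q\setminus\{x_c\}.
\end{equation}
Thus $\psi$ increases strictly along each segment from $x_c$ to $\partial Q$, which gives (i).

The angular velocity of $U$ about $x_c$ is $(x-x_c)\cdot\nabla\psi/|x-x_c|^2$. By \eqref{sign}, it has a positive minimum $\mu$ on the compact set $\overline Q\cap\{a\le\psi\le a'\}\subset Q\setminus\{x_c\}$. Take $T=2\pi/\mu$. A solution with $\psi(z)=0$ lies in $\partial Q$. Since $U$ vanishes at the corners and trajectories are unique, it stays on one side of the square, and so makes at most a quarter turn.
\end{proof}

\subsection{Perturbation of a twisting flow}

The next statement serves for both domains. Let $\psi\in C^1(\R^2)$, and let $U=\nabla^\perp\psi$ satisfy $|U|\le M$. Let $X\subset\R^2$ be a closed set on which $\psi$ has compact sublevel sets. Fix a point $p$ and levels $\psi(p)<a\le a'<b$. Assume that, for some $T>0$, every solution $z:[0,T]\to X$ of $\dot z=U(z)$ satisfies
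\begin{equation}\label{twist}
N_p[z]\ge1\quad\text{if }a\le\psi(z)\le a',\qquad\qquad N_p[z]\le\tfrac14\quad\text{if }\psi(z)=b.
\end{equation}

\begin{proposition}\label{main}
There are $\sigma,c,C>0$ with the following property. Let $0<\eta\le\sigma$, and let $u$ be a continuous velocity field whose flow $\Phi$ is continuous and preserves $X$, with $|u-U|\le\eta$ on $[0,\infty)\times X$. Let $\gamma:[0,1]\to X$ be a continuous path with
\[
\psi\ge a\ \text{ on }\gamma,\qquad|\psi(\gamma(0))-b|\le\sigma,\qquad\psi(\gamma(1))\le a'.
\]
Then $\gamma_t=\Phi(t,\gamma)$ satisfies
\begin{equation}\label{growth}
\length(\gamma_t)\ge ct-C\big(1+|N_p[\gamma]|\big)\qquad\text{for }0\le t\le\frac{\sigma}{M\eta}.
\end{equation}
\end{proposition}

\begin{proof}
Choose $r>0$ and $0<\sigma_0\le1$ such that $\psi<a-2\sigma_0$ on $B(p,r)$.

\smallskip\noindent\emph{Step 1: one interval.} We claim that, for some $0<\sigma\le\sigma_0$, every $C^1$ path $z:[0,T]\to X$ with $|\dot z-U(z)|\le\sigma$ satisfies
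\begin{equation}\label{robust}
N_p[z]>\tfrac78\quad\text{if }a-2\sigma\le\psi(z)\le a'+2\sigma,\qquad\quad N_p[z]<\tfrac38\quad\text{if }|\psi(z)-b|\le2\sigma.
\end{equation}
Here the conditions on $\psi(z)$ are imposed on all of $[0,T]$. Otherwise one of the two assertions fails for a sequence of paths with $\sigma\to0$. These paths are uniformly Lipschitz, lie in the compact set $X\cap\{\psi\le b+2\}$, and avoid $B(p,r)$. By the Arzel\`a--Ascoli theorem a subsequence converges uniformly, and so its winding numbers converge too. The limit solves $\dot z=U(z)$, as one sees from the integrated equation, and it violates \eqref{twist}.

\smallskip\noindent\emph{Step 2: iteration.} Since $U\cdot\nabla\psi=0$, along any trajectory of $u$ in $X$ we have
\[
\Big|\frac{d}{dt}\psi(\Phi(t,x))\Big|=\big|(u-U)\cdot\nabla\psi\big|\le M\eta.
\]
So $\psi$ changes by at most $\sigma$ up to time $\sigma/(M\eta)$. Until then $\gamma_t$ avoids $B(p,r)$, the endpoint $z_1$ obeys the first condition on $\psi$ in \eqref{robust}, and $z_0$ obeys the second. By \eqref{identity} and \eqref{robust}, $N_p[\gamma_t]$ therefore gains at least $\frac12$ on each interval $[kT,(k+1)T]$ in this time range. On a last, incomplete interval we use only that both endpoints have angular speed at most $(M+1)/r$. This gives
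\[
N_p[\gamma_t]\ge N_p[\gamma]+\frac12\Big\lfloor\frac tT\Big\rfloor-\frac{(M+1)T}{\pi r},
\]
and \eqref{growth} follows from \eqref{lengthwind}.
\end{proof}

\subsection{Proof of Theorem \ref{torus}}\label{finish}

By Lemma \ref{steady}, Proposition \ref{main} applies to the Bahouri--Chemin flow with $X=\overline Q$, $p=x_c$ and $b=0$. Area is conserved, so $\omega(t)$ differs from $\sgn x_1\sgn x_2$ on a set of area at most $4\eps^2$, and \eqref{velocity} yields
\begin{equation}\label{closetorus}
\|u(t)-U\|_{L^\infty}\le C_1\eps=:\eta\qquad\text{for all }t.
\end{equation}
Put $\eps_0=\min\{1,\sigma/C_1\}$, $\rho=\sigma/M$ and $c_1=\sigma/(MC_1)$. Then $\eta\le\sigma$ and $|\psi(\gamma(0))|\le M\rho=\sigma$, while Lemma \ref{steady}(i) and the definition of $a'$ give the other two conditions on $\gamma$. As $\gamma_t$ is an arc in $\partial\Omega_t$, \eqref{growth} shows that $ct\le\length(\partial\Omega_t)+2C$ for $0\le t\le c_1/\eps$. Finally, $|\Omega_t|\ge1$, so $\length(\partial\Omega_t)\ge1$ by the isoperimetric inequality. The theorem follows with $c_0=c/(1+2C)$. \qed

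\section{The whole space case}\label{sec:plane}

\begin{proof}[Proof of Theorem \ref{plane}]
The velocity $U=K*\mathbf 1_D$ has the stream function
\[
\psi(x)=\tfrac14|x|^2\quad(|x|\le1),\qquad\psi(x)=\tfrac14+\tfrac12\log|x|\quad(|x|\ge1).
\]
It rotates the circles $|x|=1$ and $|x|=2$ with angular velocities $\frac12$ and $\frac18$. So \eqref{twist} holds with $X=\R^2$, $p=x_o$, $a=a'=\frac14$, $b=\frac14+\frac12\log2$ and $T=4\pi$, and we may take $M=1$. The arc $\gamma$ satisfies the conditions of Proposition \ref{main}.

To compare $u$ with $U$, we reproduce the argument of Sideris and Vega \cite{SV} (see also \cite{WP}). Since $K$ is odd and $K(x)\perp x$,
\[
\frac{d}{dt}\int_{\Omega_t}|x|^2\,dx=\iint_{\Omega_t\times\Omega_t}(x-y)\cdot K(x-y)\,dx\,dy=0.
\]
Area is conserved as well, hence so is
\[
\int_{\Omega_t\triangle D}\big||x|^2-1\big|\,dx=\int_{\Omega_t}(|x|^2-1)\,dx-\int_D(|x|^2-1)\,dx.
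\]
At $t=0$ this quantity is at most $8s^2$, where $s=c_1^{1/2}\eps^2$. The set $\{||x|^2-1|\le s\}$ has area at most $2\pi s$, so Chebyshev's inequality and \eqref{velocity} give
\begin{equation}\label{closeplane}
|\Omega_t\triangle D|\le(2\pi+8)s,\qquad\|u(t)-U\|_{L^\infty}\le C_2c_1^{1/4}\eps\qquad\text{for all }t.
\end{equation}
Choose $c_1\le1$ with $C_2c_1^{1/4}\le\sigma$. Then Proposition \ref{main} applies with $\eta=\sigma\eps$, and \eqref{growth} holds for $0\le t\le1/\eps$. Since $|\Omega_t|\ge\pi-1$, we conclude as in Section \ref{finish}.
\end{proof}

The last two remarks concern the hypothesis on $\gamma$ and are not used in the proofs.

\begin{remark}
If the bound $|N[\gamma]|\le1$ is dropped from either theorem, we still have $|N[\gamma]|\le C\length(\partial\Omega_0)$ by \eqref{lengthwind}. Then \eqref{growth} gives
\[
\length(\partial\Omega_0)+\length(\partial\Omega_t)\ge c't
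\]
on the same time interval, for some $c'>0$. So no winding condition is needed for patches of bounded initial perimeter.
\end{remark}

\begin{remark}\label{unwind}
We justify Remark \ref{reading} by letting a spiral unwind. Whatever the constants, take $\eps$ so small that the final time $\tau$ of the theorem satisfies $c_0\tau>20$. Let $G_n$ be smooth simply connected sets of perimeter at most $20$ which converge in area to $Q$, or to $D$ inside $B(x_o,3)$. Solve \eqref{euler} backward from $\Omega_\tau=G_n$. Then $\partial\Omega_0$ is a smooth closed curve, and the conclusion fails at $t=\tau$. The estimates \eqref{closetorus} and \eqref{closeplane} also hold backward in time. So for large $n$ the area hypothesis holds, and $u\to U$ uniformly as $n\to\infty$. By compactness and uniqueness of trajectories, the backward flows converge locally uniformly to that of $U$. It remains to choose $G_n$.

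In $\R^2$, take the disc with a thin cut reaching $|x|=\frac12$ and a thin handle reaching $|x|=\frac52$. For large $n$, the set $\Omega_0$ lies in $B(x_o,3)$ and its boundary meets both circles. A path between them, followed by its reverse, has winding number zero.

In $\T^2$, take a smooth arc $\Gamma\subset Q\setminus\{x_c\}$ of length at most $3$. Place its endpoints so near the stagnation points $x_o$ and $x_c$ that the backward steady flow keeps them in $B(x_o,\widetilde\eps)$ and $B(x_c,\delta)$ for time $\tau$. The angular velocity of $U$ is bounded near $x_c$. Hence, by ending $\Gamma$ with a tiny spiral of $O(\tau)$ turns about $x_c$, we can arrange that its backward image has $|N_{x_c}|\le\frac12$. Let $G_n$ be a rounded square with a thin cut, one side of which contains $\Gamma$. For large $n$, the curve $\partial\Omega_0$ contains an arc with $|N_{x_c}|\le1$ and an endpoint in each of the two balls. Thus the condition that the arc stay outside $B(x_c,\delta)$ cannot simply be omitted.
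\end{remark}

\end{document}
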